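# Quantum Reference Frames for the BMS Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabel, Brukner and Wieland showed that the boundary modes of perturbative gravity are tied to the bulk by a multi-fingered Schrödinger equation. They proposed a formal quantization in which these modes become reference frames for the Bondi–Metzner–Sachs (BMS) group. We first prove their expectation that the constraints are anomalous at finite distance. At infinity, we construct the quantum theory. A BMS frame has a separable Hilbert space, which is unique among Gaussian constructions up to one parameter with the dimension of an area. For any number of frames, a renormalized average over the full BMS group converges. It yields a positive physical inner product and unitary changes of frame. With three or more frames, the observables of one frame relative to another form a factor of type III$_\lambda$, and we compute $\lambda$. No choice of measure makes three BMS frames factorize in all three perspectives.

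## 1 Introduction

Positions and times are read off from a reference frame. In an asymptotically flat spacetime, such a frame contains more data than a Poincaré frame, because there is an independent origin of time for every direction on the celestial sphere. If the frame is a quantum system, all these origins fluctuate.

Kabel, Brukner and Wieland (KBW) derived such frames from the phase space of gravity at second order in perturbation theory [1]. The frames appear as boundary modes, and the constraints evolve the bulk state with respect to them. Two problems were left open. The first is whether the constraints are compatible at finite distance, where KBW expected an anomaly. The second is whether the quantum theory at infinity exists. Its Hilbert space, its projector onto physical states and its frame changes were all written with an infinite-dimensional Lebesgue measure, and KBW emphasize that they are formal.

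In this article, we settle the first problem (Theorem 1) and solve the second for the BMS group (Theorems 2 and 3). The construction rests on one observation. The Lorentz-invariant Gaussian measure on supertranslations is carried by *continuous* functions, and continuous supertranslations still act unitarily on the bulk Fock space. The bulk state can therefore be transformed by the fluctuating frame itself. The resulting theory has a property that the formal expressions hide: relative to one frame, the other frames are not tensor factors (Theorem 4). For three frames, this cannot be avoided in all perspectives at once (Theorem 5).

The established theory of quantum reference frames [3–6] assumes a locally compact group. Several works go beyond this assumption. The boundary modes of [1] are related to geometrical clocks in [2]. An algebraic relativization map for the abelian group of large electromagnetic gauge transformations is constructed in [7], and a reference frame on a null ray is quantized in [8]. Changes between reference fields in linearized gravity are derived in [9], using a formal functional measure. Gaussian measures have been used for horizon supertranslations extended by a compact isometry group [10]. They have also been used for memory [11–13], where [11] leaves the implementation of the BMS group to a sequel. To our knowledge, none of these works gives a physical inner product or changes of frame for the BMS group, and the five theorems below are new.

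Several ingredients are borrowed. The invariant quadratic form on supertranslations is classical [14, 15], and its inverse is the Goldstone two-point function of [16]. Gaussian averages over a gauge group and normalized averages over finitely many constraints appear in [17] and [18]. Theorem 5 rests on a theorem of Mackey [19].

Sec. 2 treats boundaries at finite distance. Sec. 3 constructs the Hilbert space of an asymptotic frame. Sec. 4 imposes the constraints and studies changes of frame. We discuss the scope of the results in Sec. 5, and give the longer proofs in three appendices. Throughout, $\hbar=1$.

## 2 Finite Boundaries Obstruct the Multi-fingered Evolution

We use the phase space of [1]. A region contains finitely many massive particles and first-order radiation of compact support. Its boundary $\mathcal C$ is embedded into Minkowski space by the boundary mode $X^\mu$. The conjugate momentum satisfies $\{P_\mu(\zeta),X^\nu(\zeta')\}=\delta_\mu^\nu\delta(\zeta,\zeta')$, and both commute with the bulk variables. The bulk data determine the second-order tetrad and connection, and thus the two-forms

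$$h_\mu=(\ast{}^{(2)}\!\Delta_{\mu\nu})\wedge dx^\nu=\epsilon_{\mu\nu\alpha\beta}\,\partial^\alpha\,{}^{(2)}\!f^\beta{}_\rho\,dx^\nu\wedge dx^\rho. \tag{1}$$

Outside the sources, $h_\mu$ is smooth and closed. Its flux through $\mathcal C$ is $-p_\mu^{\rm tot}$, where $p^{\rm tot}_\mu$ is the enclosed four-momentum. The constraints that give rise to the multi-fingered Schrödinger equation are

$$C[\xi]=\oint_{\mathcal C}\xi^\mu P_\mu-H[\xi],\qquad H[\xi]=\oint_{\mathcal C}\xi^\mu X^\ast h_\mu .$$

Since $dh_\mu=0$, a displacement $\delta X=\xi$ changes $X^\ast h_\mu$ by $d(\iota_\xi h_\mu)$. We suppress pullbacks from now on. A partial integration gives

$$\{C[\xi],C[\eta]\}=\mathcal A(\xi,\eta)+\{H[\xi],H[\eta]\}_{\rm bulk},\qquad \mathcal A(\xi,\eta)=\oint_{\mathcal C}\big(d\eta^\mu\wedge\iota_\xi h_\mu-d\xi^\mu\wedge\iota_\eta h_\mu\big). \tag{2}$$

Let us show that $\mathcal A$ cannot vanish if $p^{\rm tot}\neq0$. Suppose it does, and write $h(a;b,c)=a^\mu h_\mu(b,c)$. Take $\xi=a\chi\cos t$ and $\eta=a\chi\sin t$, where $a$ is a constant vector and $\chi,t$ are arbitrary functions on $\mathcal C$. Then

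$$0=\oint_{\mathcal C}\chi^2\,dt\wedge\iota_a(a^\mu h_\mu).$$

Hence $h(a;a,\tau)=0$ for every tangent vector $\tau$ of the boundary. By polarization, $h(a;b,\tau)=-h(b;a,\tau)$.

Next, take $\xi=a$, and let $\eta$ be the given embedding $X$. On two tangent vectors, the integrand of $\mathcal A$ is

$$h(\tau_1;a,\tau_2)-h(\tau_2;a,\tau_1)=-2h(a;\tau_1,\tau_2).$$

Thus $0=\mathcal A(a,X)=2a^\mu p^{\rm tot}_\mu$ for all $a$, which is a contradiction.

The form $\mathcal A$ is defined by a differential operator with smooth coefficients. Being nonzero, it is nonzero on each of infinitely many disjoint discs, so it has infinite rank. The radiation enters $h_\mu$ quadratically. Where the radiation vanishes, only the finitely many particle variables contribute to the bulk bracket in (2), which then has finite rank. We have proved the following.

**Theorem 1.** *At every point of phase space with at least one particle and no radiation, and for every embedding that encloses the particles, the bilinear form $\{C[\xi],C[\eta]\}$ has infinite rank.*

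The bracket does not depend on $P_\mu$, so this holds on the constraint surface. At finite distance, the constraints are therefore not first class.

The situation changes at infinity. For a particle at rest, the harmonic-gauge solution is ${}^{(2)}\!f_{\mu\nu}=m\delta_{\mu\nu}/8\pi r$. Eq. (1) gives $h_\mu=-p_\mu\,d^2n/4\pi$, where $d^2n$ is the solid angle. Boosting and superposing, we find on a sphere of radius $\rho\to\infty$

$$H[\xi]\longrightarrow-\sum_i p^i_\mu\oint\frac{d^2n}{4\pi}\,\frac{u_i^0\,\xi^\mu(\vec n)}{\big(1+(\vec u_i\cdot\vec n)^2\big)^{3/2}}, \tag{3}$$

where $u_i$ are the four-velocities. These generators commute, and $\mathcal A=O(\rho^{-1})$. For a null momentum $k$, the weight in (3) concentrates on the great circle $\vec n\perp\vec k$. The particle then contributes $f(k)=-k_\mu\bar\xi^\mu(k)$, where $\bar\xi$ is the mean over that circle. This is the generator of a BMS supertranslation $f$.

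In what follows we use the BMS group in its standard form, with Lorentz-covariant supermomenta for massive particles as well. The generators (3) are covered by a remark in Sec. 4.1.

## 3 Modes of an Asymptotic Frame

### 3.1 Review: BMS transformations and their action on the bulk

Let $E$ be the space of continuous real functions on the future null cone that are homogeneous of degree one. Setting $k=(1,\vec n)$ identifies $E$ with $C(S^2)$, and we use the supremum norm. The group $L=SO^+(1,3)$ acts by $(\Lambda Q)(k)=Q(\Lambda^{-1}k)$. The harmonics with $l\le1$ span the invariant subspace $T\simeq\mathbb R^4$ of translations. We write $Q=a+Q_\perp$, with $a\in T$ and with $Q_\perp$ in the subspace $E_\perp$ of modes $l\ge2$. This splitting is not boost invariant.

The group $\bar{\mathcal B}=E\rtimes L$ has the product

$$(f,\Lambda)(Q,\Omega)=(f+\Lambda Q,\Lambda\Omega).$$

The BMS group $\mathcal B$ is the subgroup with smooth $f$.

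The space $\mathcal H_{\rm bulk}$ is the Hilbert space of the free particles and gravitons. On a state with momenta $p_i$, a supertranslation acts as $U(Q)=e^{iH[Q]}$, with $H[Q]=\sum_i\hat Q(p_i)$. For null momenta $\hat Q=Q$. For mass $m>0$ one has [15, 20]

$$\hat Q(p)=\frac{m^4}{4\pi}\oint d^2n\,\frac{Q(\vec n)}{(p^0-\vec p\cdot\vec n)^3}.$$

In both cases $|\hat Q(p)|\le p^0\|Q\|$. By dominated convergence, $U$ and the usual Lorentz action define a strongly continuous unitary representation of $\bar{\mathcal B}$. The theorems below use no other property of the bulk.

For smooth $f$, define

$$(f,Q)=\oint d^2n\;Q\,D^2(D^2+2)f=\sum_{lm}w_l f_{lm}Q_{lm},\qquad w_l=(l-1)l(l+1)(l+2),$$

where $D^2$ is the Laplacian on the sphere and the harmonics $Y_{lm}$ are real. This pairing is continuous in $Q$ and vanishes on translations. The functions $e_{lm}=Y_{lm}/\sqrt{w_l}$ with $l\ge2$ are an orthonormal basis of a Hilbert space $\mathsf H$.

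A boost is generated by $K=(1-x^2)\partial_x+x$, where $x=\cos\vartheta$. The recursion relations of the $Y_{lm}$ give, modulo translations,

$$Ke_{lm}=b_{lm}e_{l-1,m}-b_{l+1,m}e_{l+1,m},\qquad b_{lm}^2=\frac{(l^2-4)(l^2-m^2)}{4l^2-1}. \tag{4}$$

Thus $K$ is skew, and the pairing is Lorentz invariant.

### 3.2 The Hilbert space of a frame

Let $z_{lm}$ be independent standard normal variables. For $\kappa>0$, consider

$$Q_\perp=\sqrt\kappa\sum_{l\ge2}Z_l,\qquad Z_l=\sum_m z_{lm}e_{lm}.$$

The variance of $Z_l$ at a point is $\sigma_l^2=(2l+1)/4\pi w_l=O(l^{-3})$. A polynomial $F$ of degree at most $d$ on the sphere satisfies $4\pi\|F\|^2\le(d+1)^2\oint F^2$. Applying this to $F=Z_l^3$, we obtain

$$\mathbb E\|Z_l\|^6\le15(3l+1)^2\sigma_l^6=O(l^{-7}).$$

Hence $\sum_l\mathbb E\|Z_l\|<\infty$, and the series converges uniformly almost surely.

Its law $\gamma_\kappa$ is a Gaussian measure of full support on $E_\perp\simeq E/T$. It is Lorentz invariant, because the variables $(f,Q)$ have covariance $\kappa(f,f')$. The Lorentz action on $E$ is block triangular and has unit determinant on $T$. Therefore $\mu_\kappa=d^4a\otimes\gamma_\kappa$ is invariant as well. With the Haar measure $d\Omega$ on $L$, we define

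$$\boxed{\;\mathcal H_\kappa=L^2(\bar{\mathcal B},d_\kappa g),\qquad d_\kappa g=d^4a\;\gamma_\kappa(dQ_\perp)\;d\Omega,\qquad g=(Q,\Omega).\;} \tag{5}$$

This space is separable. The measure is invariant under the inversion $g^{-1}=(-\Omega^{-1}Q,\Omega^{-1})$.

By the Cameron–Martin formula [21], a smooth shift $f$ multiplies $\mu_\kappa$ by $(J^\kappa_f)^2$, where

$$J^\kappa_f(Q)=\exp\Big(\frac{(f,Q)}{2\kappa}-\frac{(f,f)}{4\kappa}\Big).$$

For $h=(f,\Lambda)\in\mathcal B$, we thus obtain two commuting unitary representations,

$$(\mathcal L(h)\psi)(g)=J^\kappa_f(Q)\,\psi(h^{-1}g),\qquad(\mathcal R(h)\psi)(g)=J^\kappa_{-\Omega f}(Q)\,\psi(gh).$$

The first enters the constraints. The second reorients the frame relative to everything else. The orientation $g$ is a sharp observable, which acts by multiplication.

One might expect that other Gaussian measures would serve equally well. For $\mathcal L$ to exist on a space of the form (5), the null sets of the measure must be preserved by supertranslations and Lorentz transformations. Appendix A shows that this fixes the measure class.

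**Theorem 2.** *Let $\gamma$ be a Gaussian measure on distributional supertranslations modulo translations. Its null sets are preserved by all smooth supertranslations and all Lorentz transformations if and only if $\gamma$ is equivalent to $\gamma_\kappa$ for some $\kappa>0$. Different values of $\kappa$ give mutually singular measures.*

**Summary.** A BMS frame has a separable Hilbert space, labelled by one area $\kappa$. Its configurations are continuous, although we allowed distributions in Theorem 2. They are not smooth: $\sum_l(2l+1)l(l+1)/w_l$ diverges, so $\oint|DQ|^2$ is infinite almost surely.

## 4 Physical States and Changes of Frame

### 4.1 The projector

Consider $N\ge1$ frames $\mathbf g=(g_j)$ with parameters $\kappa_j$. The case $N=1$ is that of [1]. The kinematical space, and the representation generated by the constraints, are

$$\mathcal K=\bigotimes_j\mathcal H_{\kappa_j}\otimes\mathcal H_{\rm bulk},\qquad W(h)=\bigotimes_j\mathcal L_j(h)\otimes U(h).$$

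Let $\mathcal S$ consist of the continuous functions $\Psi:\bar{\mathcal B}^N\to\mathcal H_{\rm bulk}$ that have compact support in the $\Omega_j$ and satisfy, for some $M>0$,

$$\|\Psi(\mathbf g)\|\le M\exp\Big(M\sum_j\|Q_{j\perp}\|-M^{-1}\sum_j|a_j|\Big). \tag{6}$$

By Fernique's theorem [21], $e^{M\|Q\|}$ is integrable for every Gaussian measure on a separable Banach space. Hence $\mathcal S$ is a dense subspace of $\mathcal K$. It is preserved by $W$ and by the reorientations, since a boost changes the translation part of $Q_\perp$ by an amount bounded by a constant times $\|Q_\perp\|$.

The $\kappa_j$ behave like inverse masses, and we introduce the corresponding centre of mass,

$$s=\Big(\sum_j\kappa_j^{-1}\Big)^{-1},\qquad c=s\sum_j\kappa_j^{-1}Q_j.$$

Choose any increasing sequence of finite-dimensional spaces $V_n\subset E_\perp$ of smooth functions whose union is dense in $\mathsf H$. Give $V_n$ the Lebesgue measure of the pairing $(\cdot,\cdot)$, and define

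$$\langle\Phi,\Psi\rangle_n=\frac1{(8\pi s)^{\dim V_n/2}}\int_Ld\Lambda\int_{T\oplus V_n}df\;\langle\Phi,W(f,\Lambda)\Psi\rangle. \tag{7}$$

The cutoff breaks boost invariance, so (7) is not an average over a subgroup. Its limit is nevertheless invariant, and is described by the map

$$\boxed{\;(\mathbf P\Psi)(\mathbf g)=U(c)\int_{\bar{\mathcal B}}d_{2s}h\;U(h)^{-1}\,\Psi(hc^{-1}\mathbf g).\;} \tag{8}$$

Here $c$ stands for the group element $(c,1)$, which acts on all frames at once. The variance in (8) is $2s$, whereas $c$ has variance $s$ in $\mathcal K$. These two measures are mutually singular, which is why we work with continuous wavefunctions.

For a frame $A$, let $\nu_A$ be the following measure on the remaining $g_j$. It is Lebesgue in the $a_j$ and Haar in the $\Omega_j$. For each mode $(l,m)$, the variables $(e_{lm},Q_j)$ are independently centred Gaussian with covariance matrix

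$$\Sigma_{jk}=\kappa_j\delta_{jk}+\kappa_A,\qquad j,k\neq A. \tag{9}$$

**Theorem 3.** *Let $\Phi,\Psi\in\mathcal S$.*

*(i) The function $\mathbf P\Psi$ is continuous, and*

$$(\mathbf P\Psi)(h\mathbf g)=U(h)(\mathbf P\Psi)(\mathbf g)\qquad\text{for all }h\in\bar{\mathcal B}. \tag{10}$$

*Moreover, $\mathbf PW(h)=\mathbf P$ for all $h\in\mathcal B$.*

*(ii) The limit of (7) exists and does not depend on the $V_n$. For every frame $A$, it equals*

$$\boxed{\;\langle\Phi,\Psi\rangle_{\rm phys}=\int d\nu_A\;\langle\mathbf P\Phi,\mathbf P\Psi\rangle_{\rm bulk}\Big|_{g_A=e}.\;} \tag{11}$$

*(iii) Let $\mathcal H_{\rm phys}$ be the completion of $\mathbf P\mathcal S$. Restriction to $g_A=e$ extends to a unitary map $R_A:\mathcal H_{\rm phys}\to L^2(\nu_A)\otimes\mathcal H_{\rm bulk}$. Reorientations act unitarily on $\mathcal H_{\rm phys}$. For $B\neq A$, the reorientations of $B$ act on $L^2(\nu_A)$ as right translations of $g_B$, multiplied by the square root of the Radon–Nikodym derivative.*

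The proof is given in Appendix B. For $N=1$, Eq. (10) is the integrated form of the multi-fingered Schrödinger equation $i\,\delta\Psi/\delta Q(\vec n)+H(\vec n)\Psi=0$, together with the Lorentz constraint.

If the Lorentz variables are dropped, the proof uses only the strong continuity of $U$ in the supremum norm. It then applies also to the four-component translations $Q^\mu(\vec n)$ of [1] with the generators (3), if each component is given the measure $\mu_\kappa$.

### 4.2 Changes of frame

The change from frame $A$ to frame $B$ is $S_{A\to B}=R_BR_A^{-1}$. It is unitary, and $S_{B\to C}S_{A\to B}=S_{A\to C}$. Using (10), we find for $\psi=\psi(g_B,g_C,\dots)$

$$\boxed{\;(S_{A\to B}\psi)(g_A,g_C,\dots)=U(g_A)\,\psi\big(g_A^{-1},g_A^{-1}g_C,\dots\big).\;} \tag{12}$$

This has the form known for locally compact groups [3–5].

The inner product proposed in [1] for sharply peaked frames arises as a limit. Let $N=1$ and $\Psi_i=\chi_i(g)\varphi_i$ for $i=0,1$. Take $\chi_i\ge0$ with $\int\chi_i\,d_{2\kappa}g=1$, and let its support shrink to a point $g_i$. By (8) and strong continuity, $(\mathbf P\Psi_i)(e)\to U(g_i)^{-1}\varphi_i$. Therefore

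$$\langle\Psi_0,\Psi_1\rangle_{\rm phys}\longrightarrow\langle\varphi_0,U(g_0g_1^{-1})\varphi_1\rangle_{\rm bulk}.$$

We can also compute the effect of the frame fluctuations. Let $N=2$, and suppose that $A$ sees the product state $\chi(a,\Omega)\varphi$, with no dependence on $Q_\perp$. By (12), the bulk state seen by $B$ is

$$\int d_{\kappa_A+\kappa_B}g\;|\chi|^2\,U(g)^{-1}|\varphi\rangle\langle\varphi|U(g).$$

This is a dephasing by $Q_\perp$, followed by an ordinary Poincaré average.

Consider a matrix element between two massless configurations of equal total momentum. Label their momenta by $k_i$, with signs $\epsilon_i=\pm1$ for the two configurations. For $l\ge2$, one has $\int_{-1}^1(1-x)\log(1-x)P_l(x)\,dx=4/w_l$. The two-point function of $\gamma_\kappa$ is therefore $\frac{\kappa}{8\pi}(1-x)\log(1-x)$, with $x=\vec n\cdot\vec n'$, up to terms affine in $x$. These terms and the logarithms of the energies drop out by momentum conservation. The dephasing multiplies the matrix element by

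$$\exp\Big(-\frac{\kappa_A+\kappa_B}{16\pi}\sum_{ij}\epsilon_i\epsilon_j\,|k_i\cdot k_j|\log|k_i\cdot k_j|\Big). \tag{13}$$

The exponent has the form of Weinberg's infrared exponent [22], whose relation to supertranslations is known [16, 23]. Here it appears in a unitary change of frame, with a finite coefficient.

### 4.3 Implications for subsystems

For a locally compact group, the state space relative to $A$ is a tensor product with one factor for each of the other frames. In (9), however, the frames are correlated with the same strength in each of infinitely many modes. Let us work out the consequence.

Let $\mathcal M_{B|A}$ be the von Neumann algebra generated by the bounded functions of $g_A^{-1}g_B$ and the reorientations of $B$. We evaluate it on $L^2(\nu_A)$.

Functions of $\Omega_B$ and right Lorentz translations generate all bounded operators on $L^2(L)$. A right supertranslation shifts $Q_B$ by $\Omega_Bf$. Hence $\mathcal M_{B|A}$ is the tensor product of $B(L^2(L))$ with the algebra generated by the functions and the smooth shifts of $Q_B$. The modes $l\le1$ contribute a further factor $B(L^2(\mathbb R^4))$.

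The remaining modes form the infinite tensor product $\bigotimes_{lm}(L^2(\mathbb R^{N-1}),\phi)$. The reference vector $\phi$ is the square root of the Gaussian density with covariance $\Sigma$. In each factor, our algebra contains all operators on the coordinate $q$ of frame $B$. The inverse of (9) is

$$(\Sigma^{-1})_{jk}=\kappa_j^{-1}\delta_{jk}-s\,\kappa_j^{-1}\kappa_k^{-1}.$$

The reduced state of $q$ is thus Gaussian, with no correlation between $q$ and its momentum $p$, and with

$$\langle q^2\rangle=\kappa_A+\kappa_B,\qquad\langle p^2\rangle=\tfrac14\big(\kappa_B^{-1}-s\kappa_B^{-2}\big).$$

Such a state is thermal, with eigenvalues $(1-\lambda)\lambda^n$ for $n\ge0$, where

$$\boxed{\;\lambda=\frac{\theta-1}{\theta+1},\qquad\theta^2=4\langle q^2\rangle\langle p^2\rangle=1+\frac{s\,\kappa_A}{\kappa_B}\sum_{j\neq A,B}\kappa_j^{-1}.\;} \tag{14}$$

By the classification of Araki and Woods [24], the infinite tensor product of type I factors in identical states with these eigenvalues is the Powers factor of type III$_\lambda$ if $0<\lambda<1$. For $\lambda=0$, it is of type I. Tensoring with type I factors does not change either type.

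**Theorem 4.** *For two frames, $\mathcal M_{B|A}$ is a factor of type I. For three or more frames, it is a factor of type III$_\lambda$, with $\lambda$ given by (14).*

Three frames with equal parameters have $\theta^2=4/3$ and $\lambda=7-4\sqrt3$, whatever the common value of $\kappa$. For unequal parameters, the type of the algebra of $B$ depends on which frame describes it. In all these cases, $B$ has no pure normal states relative to $A$.

One could suspect that the lack of factorization is an artifact of Gaussian measures. To test this, say that the perspective of $A$ *factorizes* if the Hilbert space is a tensor product in which functions of $g_A^{-1}g_B$ act on one factor and functions of $g_A^{-1}g_C$ act on the other. Appendix C proves the following.

**Theorem 5.** *Let a separable Hilbert space carry a joint projection-valued measure for the relative orientations of three BMS frames, whose supertranslations may be distributions. Suppose that the reorientations of one frame by smooth supertranslations are unitarily implemented. Then at least one of the three perspectives does not factorize.*

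A Lebesgue measure on supertranslations would make all three perspectives factorize. This feature of the formal calculus cannot be recovered by any choice of measure.

## 5 Outlook and Discussion

We have examined both ends of the proposal in [1]. At finite distance, the momentum constraints have an anomaly of infinite rank. At infinity, the BMS constraints can be imposed exactly. The formal measure is replaced by (5), the formal projector by (8), and the frame changes are the unitary maps (12). Within the Gaussian class, boost covariance leaves one area per frame undetermined. Two frames reveal the sum of their areas through (13). Three frames reveal ratios of areas through the type of an algebra.

The results have definite limits. We have not quantized the anomalous constraints at finite distance, nor the internal Lorentz modes of the tetrad. Theorem 2 does not classify non-Gaussian measures, although Theorem 5 covers them. As in [1], the bulk is free and the frames are kinematically independent of the radiation. In particular, we do not identify the momentum of a frame with the memory of the bulk field. The obstruction discussed in [13] for Gaussian superpositions of memory sectors concerns that different problem.

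The main open question is whether the interacting theory fixes $\kappa$. The form of (13) suggests that $\kappa$ is related to Newton's constant times an infrared logarithm, but we have not derived such a relation.

## Appendix A: Uniqueness of the frame measure

Sec. 3.2 shows that the class of $\gamma_\kappa$ has the required invariance. The law of large numbers for the variables $(e_{lm},Q)^2$ shows that different values of $\kappa$ give singular measures. It remains to prove the converse in Theorem 2.

Let $\Gamma(f,f')$ be the covariance under $\gamma$ of the variables $(f,Q)$, for smooth $f$ modulo translations. A Gaussian measure on distributions is carried by some Sobolev space, so $\Gamma$ is continuous in the smooth topology. It is positive definite, because a shift by $f\neq0$ changes $(f,Q)$ and preserves null sets.

For a symmetric form $F$, let $\|F\|_\Gamma^2$ be the supremum of $\sum_{ij}F(v_i,v_j)^2$ over finite $\Gamma$-orthonormal families. If $\Gamma\le t\Gamma'$, then $\|F\|_{\Gamma'}\le t\|F\|_\Gamma$. The Feldman–Hájek theorem [21] states that two Gaussian measures are equivalent exactly when the following three conditions hold:

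- their covariances are bounded by multiples of each other;
- the difference of the covariances has finite norm $\|\cdot\|_\Gamma$;
- the difference of the means lies in the Cameron–Martin space.

*Local boundedness.* Put $\Gamma_\Lambda=\Gamma(\Lambda^{-1}\cdot,\Lambda^{-1}\cdot)$ and $n(\Lambda)=\|\Gamma_\Lambda-\Gamma\|_\Gamma$. The function $n$ is finite by hypothesis. It is lower semicontinuous, being a supremum of continuous functions. We have

$$\frac{\Gamma}{1+n(\Lambda^{-1})}\le\Gamma_\Lambda\le(1+n(\Lambda))\,\Gamma .$$

The triangle inequality then gives $1+n(\Lambda\Lambda')\le(1+n(\Lambda))(1+n(\Lambda'))$. By Baire's theorem, $n$ is bounded on some nonempty open set. It is therefore bounded on every translate of that set, and thus on every compact set.

*Smoothing.* Choose a smooth, compactly supported probability density $\varphi$ on $L$ that is invariant under left multiplication by rotations. Set $\bar\Gamma=\int\varphi(\Lambda)\Gamma_\Lambda\,d\Lambda$. Then $\bar\Gamma$ and $\Gamma$ are bounded by multiples of each other, and $\|\bar\Gamma-\Gamma\|_\Gamma<\infty$. The form $\bar\Gamma$ is rotation invariant. By Schur's lemma it is diagonal in the $e_{lm}$, with entries $\kappa_l>0$.

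Differentiating $\bar\Gamma_{\exp(tK)}$ at $t=0$, we obtain

$$\dot\Gamma:=-\bar\Gamma(K\cdot,\cdot)-\bar\Gamma(\cdot,K\cdot)=\int\dot\varphi(\Lambda)\,(\Gamma_\Lambda-\Gamma)\,d\Lambda,$$

where $\dot\varphi(\Lambda)=\partial_t\varphi(e^{-tK}\Lambda)|_{t=0}$ has integral zero. Hence $\|\dot\Gamma\|_{\bar\Gamma}<\infty$.

*The covariance.* By (4), $\dot\Gamma(e_{lm},e_{l+1,m})=b_{l+1,m}(\kappa_{l+1}-\kappa_l)$. Moreover, for $l\ge2$,

$$\sum_mb_{l+1,m}^2=\tfrac13(l-1)(l+1)(l+3)\ge\tfrac13l^3 .$$

Put $d_l=\log(\kappa_{l+1}/\kappa_l)$. Using $|\log(x/y)|\le|x-y|/\sqrt{xy}$, we find

$$\sum_ll^3d_l^2\le3\,\|\dot\Gamma\|^2_{\bar\Gamma}<\infty .$$

By the Cauchy–Schwarz inequality, $\sum_ld_l$ converges absolutely. Thus $\kappa_l\to\kappa\in(0,\infty)$, and

$$\log^2(\kappa_l/\kappa)\le\frac2l\sum_{j\ge l}j^2d_j^2,\qquad\text{so that}\qquad\sum_ll\,\log^2(\kappa_l/\kappa)\le2\sum_jj^3d_j^2<\infty .$$

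It follows that $\sum_l(2l+1)(\kappa_l/\kappa-1)^2<\infty$. The first two Feldman–Hájek conditions therefore hold between $\bar\Gamma$ and $\kappa(\cdot,\cdot)$, and hence between $\Gamma$ and $\kappa(\cdot,\cdot)$. In particular, the Cameron–Martin space of $\gamma$ is $\mathsf H$.

*The mean.* Let $\bar Q$ be the mean of $\gamma$. The function $\|\Lambda\bar Q-\bar Q\|_{\mathsf H}$ is finite by hypothesis, lower semicontinuous and subadditive. As above, it is bounded on compact sets. The average of $\Lambda\bar Q$ over rotations vanishes modulo translations. Hence $\bar Q\in\mathsf H$, and $\gamma$ is equivalent to $\gamma_\kappa$. ∎

## Appendix B: Convergence of the group average

*Separation of the centre of mass.* Write $Q_j=c+r_j$. Under $\bigotimes_j\gamma_{\kappa_j}$, the variable $c_\perp$ has law $\gamma_s$. It is uncorrelated with all differences $Q_{j\perp}-Q_{k\perp}$, and thus independent of them. On translations, the map from $(a_j)$ to the centre of mass and the differences $a_j-a_A$ has unit Jacobian. Therefore

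$$\prod_j\mu_{\kappa_j}(dQ_j)=\mu_s(dc)\,\nu(dr).$$

The measure $\nu$ is Lorentz invariant. In the coordinates $r_j-r_A$, it is the supertranslation part of $\nu_A$. We also have $\prod_jJ^{\kappa_j}_f(Q_j)=J^s_f(c)$.

Let $\Omega$ denote the tuple $(\Omega_j)$, and put $\tilde\Psi(c,r,\Omega)=U(c)^{-1}\Psi(c+r,\Omega)$. A supertranslation $W(f)$ then acts on $c$ alone, by $\tilde\Psi\mapsto J^s_f(c)\tilde\Psi(c-f)$. For $y\in E_\perp$, define

$$F_\Psi(y)=\int_Td^4a\;\tilde\Psi(a+y,r,\Omega),\qquad(I\Psi)(r,\Omega)=\int\gamma_{2s}(dy)\,F_\Psi(y).$$

By (6), $F_\Psi$ is continuous. It is bounded by $e^{M'\|y\|}\,G(r,\Omega)$ for some $M'$, where $G$ is square integrable and has compact support in $\Omega$.

*The average over supertranslations.* Let $\pi_n$ be the projection onto $V_n$ defined by the pairing. Under $\gamma_s$, the variables $x=\pi_ny$ and $(1-\pi_n)y$ are independent. Let $\varrho$ be the density of $x$. For $v\in V_n$,

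$$\varrho(x)J_v^s(y)=\sqrt{\varrho(x)\varrho(x-v)} .$$

Furthermore, $\sqrt\varrho$ equals $(8\pi s)^{\dim V_n/4}$ times the normalized Gaussian density of variance $2s$. Using $x$ and $x-v$ as integration variables, we obtain

$$\frac{\int_{T\oplus V_n}df\,\langle\Phi,W(f)\Psi\rangle}{(8\pi s)^{\dim V_n/2}}=\int\nu(dr)\,d^N\Omega\;\;\mathbb E\big\langle F_\Phi(Y_1^{(n)}),F_\Psi(Y_2^{(n)})\big\rangle . \tag{15}$$

Here $Y_i^{(n)}=\sqrt2\,\pi_nY_i+(1-\pi_n)Y_3$, and $Y_1,Y_2,Y_3$ are independent with law $\gamma_s$. The same calculation with norms justifies the changes in the order of integration.

The expansion of a Gaussian vector in any orthonormal basis of its Cameron–Martin space converges almost surely in the Banach norm (Itô–Nisio theorem [21]). Hence $Y_i^{(n)}\to\sqrt2\,Y_i$ almost surely.

Both $\pi_nY$ and $(1-\pi_n)Y$ are conditional expectations of $Y$. By Jensen's inequality and Fernique's theorem, all exponential moments of their norms are bounded uniformly in $n$. The random variables in (15) are therefore uniformly integrable, and their expectations are dominated by a constant times $G_\Phi G_\Psi$. It follows that (15) converges to $\int\nu(dr)\,d^N\Omega\,\langle I\Phi,I\Psi\rangle$.

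*The average over Lorentz transformations.* We apply this result to $W(\Lambda)\Psi$, using $W(f,\Lambda)=W(f)W(\Lambda)$. Only a compact set of $\Lambda$ contributes to (7), and on it the bound (6) is uniform. We may thus take the limit under the integral. Lorentz invariance of $\mu_{2s}$ gives

$$(IW(\Lambda)\Psi)(r,\Omega)=U(\Lambda)(I\Psi)(\Lambda^{-1}r,\Lambda^{-1}\Omega). \tag{16}$$

In this notation, the definition (8) reads

$$(\mathbf P\Psi)(c+r,\Omega)=U(c)\int_Ld\Lambda\;U(\Lambda)(I\Psi)(\Lambda^{-1}r,\Lambda^{-1}\Omega). \tag{17}$$

Continuity follows from dominated convergence. Eq. (10) follows from (17) and the invariance of the Haar measure. Eqs. (16) and (17) also give $\mathbf PW(\Lambda)=\mathbf P$.

The function $J^s_f$ is exactly the Cameron–Martin density for variance $2s$. Hence, for smooth $f$,

$$\int\mu_{2s}(dc)\,J^s_f(c)\,F(c-f)=\int\mu_{2s}(dc)\,F(c). \tag{18}$$

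Thus $IW(f)=I$, which completes the proof of (i).

We now have

$$\lim_n\langle\Phi,\Psi\rangle_n=\int\nu(dr)\,d^N\Omega\,\big\langle I\Phi(r,\Omega),\mathbf P\Psi(r,\Omega)\big\rangle .$$

Substitute $(r,\Omega)=\Omega_A(r',\omega)$, where $\omega_A=1$, and use (10). By (17), the integral over $\Omega_A$ turns $I\Phi$ into $\mathbf P\Phi(r',\omega)$. The remaining integrand $\langle\mathbf P\Phi,\mathbf P\Psi\rangle$ is invariant under $\bar{\mathcal B}$, so we may shift all frames by $-r'_A$. This gives (11) and proves (ii).

*Surjectivity.* By (11), $R_A$ is an isometry. Let $\psi$ be a bounded continuous function of the frames other than $A$, with compact support in their translations and Lorentz transformations. Such functions are dense in $L^2(\nu_A)\otimes\mathcal H_{\rm bulk}$. Choose a continuous function $\chi$ of compact support on $T\times L$ with integral one, and set

$$\Psi(\mathbf g)=\chi(a_A,\Omega_A)\,U(g_A)\,\psi(g_A^{-1}\mathbf g).$$

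On the support of $\Psi$, each $|a_j|$ is bounded by a constant times $1+\|Q_{j\perp}\|+\|Q_{A\perp}\|$. Hence $\Psi\in\mathcal S$. In (8), the factor multiplying $\chi$ becomes independent of $h$, and $\chi$ integrates to one. Thus $R_A\mathbf P\Psi=\psi$, and $R_A$ is unitary.

*Reorientations.* These preserve $\mathcal S$ and commute with $W$. They therefore preserve (7), and act unitarily on $\mathcal H_{\rm phys}$.

A right Lorentz translation of frame $B$ commutes with (17). A right supertranslation shifts $(c,r)$ by smooth functions $(c_0,r_0)$ that depend on $\Omega_B$. Its Jacobian factor is $J^s_{-c_0}(c)\,j(r,\Omega_B)$, where $j^2$ is the Radon–Nikodym derivative of the shift for $\nu$. By (18), it maps $I\Psi$ to $j\,U(c_0)(I\Psi)(r+r_0,\Omega)$. The factor $j$ is invariant under simultaneous Lorentz transformations of its arguments. By (17), $\mathbf P\Psi$ is thus mapped to $j$ times its right translate. This proves (iii). ∎

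## Appendix C: Three perspectives cannot all factorize

Let $\mathcal B'$ be the BMS group with distributional supertranslations. It is a standard Borel group. Let $A$ be the frame whose reorientations are implemented, and put $x=g_A^{-1}g_B$ and $y=g_B^{-1}g_C$. In a faithful normal state, denote the laws of $x$, $y$ and $xy$ by $\alpha$, $\beta$ and $\delta$. We write $\sim$ for equivalence of measures.

Suppose that all three perspectives factorize. Each factorization admits a faithful normal product state, and all faithful normal states define the same null sets. The joint laws of $(x,y)$, $(x,xy)$ and $(xy,y)$ are therefore equivalent to the products of their marginals. By Fubini's theorem,

$$x\beta\sim\delta\quad\text{for }\alpha\text{-almost all }x,\qquad\alpha y\sim\delta\quad\text{for }\beta\text{-almost all }y.$$

Fix such elements $x_0$ and $y_0$. For $\alpha$-almost all $x$, we have $xx_0^{-1}\delta\sim x\beta\sim\delta$. Since $\delta\sim\alpha y_0$, it follows that $xx_0^{-1}\alpha\sim\alpha$.

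Consider the subgroup

$$S=\{g\in\mathcal B':g\alpha\sim\alpha\}.$$

It is a Borel set, because equivalence of measures is a Borel relation [25]. We have just shown that it carries the probability measure $\alpha x_0^{-1}$, whose null sets are invariant under left multiplication by $S$. By hypothesis, $S$ contains all smooth supertranslations.

Mackey's theorem [19, Theorem 7.1] states that a standard Borel group with such a measure is a locally compact, second countable group, in a topology that generates its Borel sets. Borel homomorphisms between such groups are continuous. The kernel $S_0$ of the projection $S\to L$ is thus closed and abelian.

The coefficients $Q\mapsto Q_{lm}$ are continuous homomorphisms $S_0\to\mathbb R$, and they separate points. Hence $S_0$ has no nontrivial compact subgroup. By the structure theorem for locally compact abelian groups, $S_0$ is the product of some $\mathbb R^d$ and a discrete group.

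Any $(d+1)$-dimensional space of smooth supertranslations maps into $S_0$ by an injective Borel homomorphism. This map is continuous, so its image lies in $\mathbb R^d$. We obtain an injective linear map $\mathbb R^{d+1}\to\mathbb R^d$, which is impossible. ∎
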